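# The metric Brezis–Ekeland–Nayroles principle by a single time shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubin-Frankowski, Sodini and Stefanelli characterized curves of maximal slope in a metric space as the null-minimizers of two functionals on trajectories. Their proof rests on the theorem of Ambrosio, Gigli and Savaré that the slope is a strong upper gradient. We give a self-contained proof that does not use this theorem. We compare $u(t)$ with $u(t+h)$, apply Young's inequality, and integrate once. The argument needs no compactness, completeness, separability or connectedness, and no convexity or smoothness of the dissipation potential.

## 1. The theorem

Let $(U,d)$ be a metric space. Fix $T>0$, $p,q\in(1,\infty)$, $\mu\ge0$ and $u^0\in U$, and put $p'=p/(p-1)$.

A curve $u$ belongs to $AC^p$ if $d(u(s),u(t))\le\int_s^t m$ for some $m\in L^p$ and all $s\le t$. The least such $m$ is the metric derivative $|u'|$ [3, Theorem 1.1.2]. The local slope of $\phi:U\to(-\infty,\infty]$ at a point $x\in D(\phi)=\{\phi<\infty\}$ is
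$$
|\partial\phi|(x)=\limsup_{v\to x}\frac{(\phi(x)-\phi(v))^+}{d(x,v)},
$$
with value $0$ if $x$ is isolated. Outside $D(\phi)$ the slope is $\infty$. We make three assumptions.

**(A)** $\phi$ is lower semicontinuous and $u^0\in D(\phi)$.

**(B)** For every $x\in D(\phi)$,
$$
|\partial\phi|(x)=\sup_{v\ne x}\left(\frac{(\phi(x)-\phi(v))^+}{d(x,v)}-\mu\,d(x,v)^{q-1}\right).
$$

**(C)** $\psi:[0,\infty)\to[0,\infty)$ is Borel, $\psi(0)=0$, and for some $c>0$,
$$
\psi^*(\alpha):=\sup_{r\ge0}\,(\alpha r-\psi(r))\ \ge\ c\,\alpha^{p'}-1/c\qquad(\alpha\ge0).
$$

The function $\psi^*$ is nonnegative and nondecreasing. We put $\psi^*(\infty)=\infty$.

A *curve of maximal slope* is a curve $u\in AC^p([0,T];U)$ such that $u(0)=u^0$, $\phi\circ u\in W^{1,1}(0,T)$, and
$$
\phi(u(t))+\int_0^t\Big(\psi(|u'|)+\psi^*\big(|\partial\phi|(u)\big)\Big)=\phi(u^0)\qquad\text{for all }t\in[0,T].
$$

For $\alpha\in[0,\infty)$ and $x\in U$, let
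$$
E(\alpha,x)=\sup_{v\in D(\phi)}\big(\phi(x)-\phi(v)-\alpha\,d(x,v)-\mu\,d(x,v)^q\big).
$$
As a supremum of lower semicontinuous functions, $E$ is lower semicontinuous. It is nonnegative: take $v=x$ if $x\in D(\phi)$, and note that $E=\infty$ otherwise.

Let $K$ be the set of pairs $(\alpha,u)\in L^{p'}(0,T)\times AC^p([0,T];U)$ with $\alpha\ge0$ and $u(0)=u^0$. On $K$ define
$$
\mathcal F(\alpha,u)=\phi(u(T))-\phi(u^0)+\int_0^T\big(\psi(|u'|)+\psi^*(\alpha)\big),
\qquad
\mathcal E(\alpha,u)=\int_0^TE(\alpha,u),
$$
$$
\mathcal G=\begin{cases}\mathcal F&\text{if }\mathcal E=0,\\ \infty&\text{otherwise,}\end{cases}
\qquad\qquad
\mathcal H=\mathcal F^++\mathcal E .
$$

**Theorem 1.** *Assume (A), (B), (C). For a curve $u:[0,T]\to U$, the following are equivalent.*

*(i) $u$ is a curve of maximal slope.*

*(ii) There is $\alpha$ with $(\alpha,u)\in K$ and $\mathcal G(\alpha,u)=\min_K\mathcal G=0$.*

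*(iii) There is $\alpha$ with $(\alpha,u)\in K$ and $\mathcal H(\alpha,u)=\min_K\mathcal H=0$.*

*If $\psi^*$ is strictly increasing, then $\alpha=|\partial\phi|(u)$ a.e. in (ii) and (iii).*

This contains the main theorem of Aubin-Frankowski, Sodini and Stefanelli [1, Theorem 4.1]. Condition (B) is their hypothesis $|\partial\phi|=|\partial\phi|_{\mu_0}$, with $\mu=\mu_0$. Besides (A)–(C), they assume that:

- $U$ is complete, separable and path-connected;
- $\phi$ has compact sublevels;
- $\psi$ is convex and $C^1$, with $\psi(r)\ge cr^p-1/c$.

Their $\psi$ is a nonnegative function on $\mathbb R$. Negative $r$ do not affect $\psi^*(\alpha)$ for $\alpha\ge0$, so their functionals are the ones above.

## 2. Previous proofs and what is new

The principle goes back to Brezis and Ekeland [5] and Nayroles [8]. Stefanelli [10] extended it to doubly nonlinear equations in Banach spaces, and the metric version is due to [1].

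The difficulty is that $\mathcal E=0$ gives information only at almost every time, while $\phi\circ u$ is a priori only lower semicontinuous and possibly infinite. From this one must obtain absolute continuity and an identity at every time. In [1] this step is supplied by quoting the strong upper gradient inequality
$$
|\phi(u(b))-\phi(u(a))|\le\int_a^b|\partial\phi|(u)\,|u'| \tag{1}
$$
of Ambrosio, Gigli and Savaré [3, Theorem 1.2.5 and the proof of Corollary 2.4.10]. The simplest earlier proof of (1) that I know is theirs; see also the exposition in [4]. It has four steps.

1. Reparametrize the curve by arc length and change variables.
2. Derive a Hajłasz-type bound $|f(s)-f(t)|\le(k(s)+k(t))|s-t|$, with $k\in L^1$, for the energy $f$ along the curve. Prove that such a bound implies $f\in W^{1,1}$ [3, Lemma 1.2.6].
3. Prove that $f$ agrees everywhere with its continuous representative.
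4. Differentiate almost everywhere to recover the sharp constant.

The proof in [1] then applies Young's inequality to (1).

What is new here is the direct proof of Lemma 2 below, which replaces all four steps. The idea is to use Young's inequality *before* passing to any limit. Comparing $u(t)$ with $u(t+h)$ produces products $|\partial\phi|(u(t))\,|u'|(r)$ at two different times. Young's inequality bounds each product by a function of $t$ plus a function of $r$, and then Fubini's theorem gives the sharp constant at once. There is no reparametrization, Sobolev criterion, choice of representative or differentiation. The only limit concerning $\phi\circ u$ is lower semicontinuity at one point.

Time shifts themselves are classical. Difference quotients and averages occur in steps 2 and 3 above. Testing an inequality with the solution at a nearby time is used by Alt and Luckhaus [2], and in the lower energy estimate for rate-independent systems [6]. The final deduction of Theorem 1 from Lemma 2 is the usual energy–dissipation argument, as in [1].

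## 3. The proof

Multiplying by $d(x,v)$ in (B) shows that, for $\alpha\in[0,\infty)$,
$$
|\partial\phi|(x)\le\alpha
\iff
\phi(x)\le\phi(v)+\alpha\,d(x,v)+\mu\,d(x,v)^q\ \ \forall v\in U
\iff
E(\alpha,x)=0. \tag{2}
$$
All three statements are false if $x\notin D(\phi)$. By (2) and (A), the slope has closed sublevels. It is therefore lower semicontinuous, and in particular Borel.

**Lemma 2.** *For every absolutely continuous curve $u:[a,b]\to U$,*
$$
\phi(u(a))\le\phi(u(b))+\int_a^b\Big(\psi(|u'|)+\psi^*\big(|\partial\phi|(u)\big)\Big).
$$

*Proof.* Write $f=\phi\circ u$, $m=|u'|$ and $g=|\partial\phi|(u)$. We may assume that $a<b$ and that the right-hand side is finite, so $g<\infty$ a.e. Stop the curve at time $b$: for $t>b$ put $u(t)=u(b)$, $f(t)=f(b)$ and $m(t)=0$. By uniform continuity,
$$
\varepsilon_h:=\mu\sup_{t\ge a}d(u(t),u(t+h))^{q-1}\to0\qquad\text{as }h\downarrow0 .
$$

Apply (2) with $x=u(t)$, $\alpha=g(t)$ and $v=u(t+h)$. Then use Young's inequality $g(t)m(r)\le\psi^*(g(t))+\psi(m(r))$. For a.e. $t\in(a,b)$ and all $h>0$, this gives
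$$
\begin{aligned}
f(t)&\le f(t+h)+\big(g(t)+\varepsilon_h\big)\int_t^{t+h}m\\
&\le f(t+h)+h\,\psi^*(g(t))+\int_t^{t+h}\big(\psi(m)+\varepsilon_hm\big).
\end{aligned}\tag{3}
$$
For $h=b-a$ we have $f(t+h)=f(b)$, so (3) bounds $f$ above by an integrable function. Being lower semicontinuous on $[a,b]$, $f$ is also bounded below. Hence $f\in L^1(a,b)$.

Integrate (3) over $t\in(a,b)$ and divide by $h$. The integrals of $f$ cancel except at the two ends. In the double integral, the integrand vanishes beyond $b$, and each $r\in(a,b)$ lies in $(t,t+h)$ for a set of $t$ of measure at most $h$. Thus
$$
\frac1h\int_a^{a+h}f\ \le\ f(b)+\int_a^b\big(\psi^*(g)+\psi(m)\big)+\varepsilon_h\int_a^bm .
$$
Let $h\downarrow0$. By lower semicontinuity, the lower limit of the left-hand side is at least $f(a)$. ∎

*Proof of Theorem 1.* Suppose that $(\alpha,u)\in K$ satisfies
$$
\mathcal E(\alpha,u)=0\quad\text{and}\quad\mathcal F(\alpha,u)\le0. \tag{4}
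$$
By (2), $g:=|\partial\phi|(u)\le\alpha$ a.e., so $w:=\psi(|u'|)+\psi^*(g)$ is integrable. Apply Lemma 2 on subintervals, to $u$ and to its time reversal. Since $\phi(u^0)<\infty$, we find that $\phi\circ u$ is finite everywhere and
$$
|\phi(u(t))-\phi(u(s))|\le\int_s^tw\qquad(0\le s\le t\le T).
$$
Hence $\phi\circ u$ is absolutely continuous, and $R(t):=\phi(u(t))-\phi(u^0)+\int_0^tw$ is nondecreasing. Therefore
$$
0=R(0)\le R(t)\le R(T)=\mathcal F(g,u)\le\mathcal F(\alpha,u)\le0 ,
$$
and equality holds throughout. So $u$ is a curve of maximal slope, $\mathcal F(\alpha,u)=0$, and $\psi^*(\alpha)=\psi^*(g)$ a.e.

Each of the conditions $\mathcal G(\alpha,u)\le0$ and $\mathcal H(\alpha,u)=0$ is equivalent to (4). We have thus shown that $\mathcal G\ge0$ on $K$, that (ii) and (iii) each imply (i), and the last assertion of the theorem. Clearly $\mathcal H\ge0$ as well.

Conversely, let $u$ be a curve of maximal slope and put $\alpha=|\partial\phi|(u)$. The energy identity at $t=T$ gives $\mathcal F(\alpha,u)=0$. Then $\alpha\in L^{p'}$ by (C), and $\mathcal E(\alpha,u)=0$ by (2). So the nonnegative functionals $\mathcal G$ and $\mathcal H$ both vanish at $(\alpha,u)\in K$. ∎

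**Remark.** The same argument reproves (1). Apart from nonnegativity and $\psi(0)=0$, the proof of Lemma 2 uses the pair $(\psi,\psi^*)$ only through Young's inequality along the curve. If $|u'|\le1$, we may therefore replace $\psi(m)$ by $0$ and $\psi^*(g)$ by $g$. With time reversal, this gives (1) for curves parametrized by arc length, and (1) is invariant under reparametrization.

## Appendix. The minimum is zero

This appendix is not used in the proof of Theorem 1. In [1, Proposition 5.3] it is also shown that $\mathcal G$ and $\mathcal H$ have minimizers, provided they are not identically $\infty$. For the fact that the minimum is zero, [1] relies on the existence of curves of maximal slope, which is known from minimizing movements [3, 9]. For completeness, we prove both facts directly under the hypotheses of [1]. The argument is a continuation in the style of Nagumo's viability theorem [7].

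**Proposition 3.** *In addition to (A)–(C), suppose that $S=\{\phi\le\phi(u^0)\}$ is compact and that $\psi$ is convex with $\psi(r)\ge cr^p-1/c$. Then $\min_K\mathcal G=\min_K\mathcal H=0$.*

*Proof.* Embed $S$ isometrically in the Banach space $C(S)$ by $x\mapsto d(x,\cdot)$. Its closed convex hull $X$ is compact. Put $\theta=\psi^*(|\partial\phi|)$ on $S$, with the slope computed in $U$, and put $\phi=\theta=\infty$ on $X\setminus S$. Both functions are lower semicontinuous on $X$. The continuous functions
$$
\theta_n(x)=\min\Big\{n,\ \inf_{y\in X}\big(\theta(y)+n\|x-y\|\big)\Big\}-\frac1n
$$
satisfy $-1\le\theta_n<\theta$ and increase to $\theta$.

Let $Z_n$ be the set of pairs $(t,u)\in[0,T]\times AC^p([0,T];X)$ with $u(0)=u^0$ and
$$
\phi(u(t))+\int_0^T\psi(|u'|)+\int_0^t\theta_n(u)\le\phi(u^0).
$$
It contains the constant curve with $t=0$.

The set $Z_n$ is compact for uniform convergence of curves. Indeed, along any sequence in $Z_n$ the speeds $|u_j'|$ are bounded in $L^p$. By weak compactness and the Arzelà–Ascoli theorem, a subsequence satisfies $t_j\to t$, $u_j\to u$ uniformly, and $|u_j'|\rightharpoonup\eta$ in $L^p$. Then $|u'|\le\eta$. Since $\psi$ is convex and nondecreasing, $\int\psi(|u'|)\le\liminf\int\psi(|u_j'|)$. The other two terms are also lower semicontinuous, so $(t,u)\in Z_n$.

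Choose $(t,u)\in Z_n$ with $t$ maximal, and suppose that $t<T$. Put $x=u(t)\in S$. We claim that there are $y\in S$ and $\tau\in(0,T-t)$ with
$$
\phi(y)+\tau\,\psi\big(d(x,y)/\tau\big)+\tau\max_{[x,y]}\theta_n\le\phi(x), \tag{5}
$$
where $[x,y]$ is the segment in $X$. If $\theta_n(x)\le0$, take $y=x$. Otherwise $0<\theta_n(x)<\psi^*(|\partial\phi|(x))$, so some $r>0$ satisfies
$$
r\,|\partial\phi|(x)>\psi(r)+\theta_n(x)>0 .
$$
By the definition of the slope and the continuity of $\theta_n$, there are points $y$ arbitrarily close to $x$ with $\phi(y)<\phi(x)$, hence $y\in S$, and
$$
r\,\frac{\phi(x)-\phi(y)}{d(x,y)}\ge\psi(r)+\max_{[x,y]}\theta_n .
$$
This is (5) with $\tau=d(x,y)/r$.

Now follow $u$ until time $t$, traverse $[x,y]$ at constant speed in time $\tau$, and then stay at $y$. By (5), this curve together with the time $t+\tau$ belongs to $Z_n$. This contradicts maximality, so $t=T$.

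The compact sets $\{u:(T,u)\in Z_n\}$ are therefore nonempty, and they decrease with $n$. Let $u$ lie in all of them. Monotone convergence gives
$$
\phi(u(T))+\int_0^T\big(\psi(|u'|)+\theta(u)\big)\le\phi(u^0).
$$
Thus $u(t)\in S$ for a.e. $t$, and by continuity for all $t$. By (C) and (2), the pair $(|\partial\phi|(u),u)$ lies in $K$ and satisfies (4). By the proof of Theorem 1, it is a null-minimizer of both functionals. ∎
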